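\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\expect}[2]{\underset{#1}{\operatorname{\mathbf E}}\left[#2\right]}

\title{A Sorting Proof of the $1-1/e$ Approximation\\ for Oblivious Bipartite Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\maketitle
\thispagestyle{empty}

\begin{abstract}
We revisit edge-weighted oblivious matching on bipartite graphs.
Here the weights are public and the edges are hidden.
An algorithm probes pairs of unmatched vertices one at a time, and must keep every edge it finds.
Tang, Wu and Zhang (2020) showed that a weighted version of \textsf{Ranking} is $(1-1/e)$-approximate.
Their analysis, like those of the later algorithms by Huang et al.\ (FOCS 2025) and by Peng and Tang (2026), follows an alternating path between two runs of the algorithm.

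We give a self-contained proof of their theorem, about a page long, that needs neither alternating paths nor marginal ranks.
It uses an observation from the theory of comparator circuits: if the two sides of the graph record ``matched'' by opposite bits, then a probe of an edge sorts the bits at its endpoints.
The comparison between two runs then reduces to the monotonicity of $\min$ and $\max$.
\end{abstract}
\end{titlepage}

\section{Introduction}

In applications such as kidney exchange~\cite{RSU05}, a matching has to be built before it is known which pairs are compatible.
The following model captures this situation.

\paragraph{Oblivious Matching.}
A graph is fixed in advance.
The algorithm sees its vertices and a weight $w_{uv}\ge 0$ for each pair, but not its edges.
It may probe any two unmatched vertices $u,v$.
If they are adjacent, they are matched for good and the algorithm earns $w_{uv}$.

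\medskip

Probing the heaviest pairs first earns at least half of the optimum, and any better guarantee requires randomness.
For unit weights, Aronson et al.~\cite{ADFS95} were the first to obtain one.
Chan et al.~\cite{CCWZ18} improved it using the \textsf{Ranking} algorithm of Karp et al.~\cite{KVV90}, and the work of Mahdian and Yan~\cite{MY11} gives $0.696$ on bipartite graphs.

Our subject is the bipartite case with arbitrary weights, where the algorithm knows the two sides.

\paragraph{Prior Works.}
Aggarwal et al.~\cite{AGKM11} extended \textsf{Ranking} to vertex weights.
Tang, Wu and Zhang~\cite{TWZ20} (see also~\cite{TWZ23}) extended it to edge weights and proved the ratio $1-1/e$.
The proof in~\cite{TWZ20} first shows that the weight matched to a vertex is monotone in its own rank, and uses this to define a marginal rank.
It then treats the ranks above and below the marginal one by separate arguments.
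The latter case rests on the fact that two runs differ by an alternating path with monotone priorities, whose inductive proof is imported from earlier papers.

Different algorithms, which draw ranks on both sides, have since reached $0.659$ (Huang et al.~\cite{HSWZ25}) and $0.698$ (Peng and Tang~\cite{PT26}).
Both ratios are certified by computer, and both analyses again use alternating paths.

For online matching without edge weights, Devanur et al.~\cite{DJK13} and Eden et al.~\cite{EFFS21} gave short analyses of \textsf{Ranking}.
They compare two runs by induction along the arrival order of the online vertices.
Edge weights leave no such common order, since two vertices may probe the same neighbors in opposite orders.

In the related stochastic matching problem, the edges are present independently with known probabilities.
Gamlath et al.~\cite{GKS19} used these probabilities to achieve $1-1/e$ on bipartite graphs.

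\subsection{Our Results}

We give a simpler proof of the theorem of Tang, Wu and Zhang, for the same algorithm and with the same ratio.

\begin{theorem}[\cite{TWZ20}]\label{thm:main}
On every bipartite graph with non-negative edge weights, the matching found by weighted \textsf{Ranking} has expected weight at least $1-1/e$ times the maximum weight of a matching.
\end{theorem}

Conditioning on the realized graph gives the same consequence as in their paper.

\begin{corollary}[\cite{TWZ20}]
In stochastic bipartite matching, weighted \textsf{Ranking} earns in expectation at least $1-1/e$ times the expected optimum, whatever the joint distribution of the edges.
\end{corollary}

The structural fact behind the theorem is that deleting a left vertex never causes a right vertex to be matched earlier.
This fact is known, and is derived from alternating paths in~\cite{TWZ23,HSWZ25}.
We instead write the whole run as a sequence of $\min$ and $\max$ operations on bits.
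Deleting a vertex just lowers one input bit, so there is no need to track where the two runs differ.
We also use the graph with the vertex deleted as the only benchmark.
This removes the lemma on monotonicity in a vertex's own rank, the marginal rank, and the separate bounds on its two sides.

We remark on the origin of the ingredients.
The simulation of greedy bipartite matching by comparator gates comes from complexity theory; see Mayr and Subramanian~\cite{MS92} and Cook et al.~\cite[Section~5]{CFL14}.
Our contribution is to use it in the analysis of \textsf{Ranking}, where it replaces the induction of~\cite{DJK13,EFFS21} and works for every order of the edges.
The surrounding plan (share the gains, delete one vertex, integrate over its rank) is that of~\cite{DJK13,EFFS21}, and the gains are those of~\cite{TWZ20}.
A deleted vertex also provides the benchmark in~\cite{HSWZ25}.
Our closing change of variable is the calculation that Syrgkanis and Tardos~\cite{ST13} use for first-price auctions.
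The proof below does not invoke any of these results.

\section{\textsf{Ranking} on Edge-weighted Bipartite Graphs}

Throughout, $G=(L\cup R,E)$ is a bipartite graph, and edges are written with their endpoint in $L$ first.
We begin with the algorithm of~\cite{TWZ20}.

\paragraph{Weighted \textsf{Ranking} Algorithm.}
Put $g(y)=e^{y-1}$, and choose the ranks $\vec y=(y_u)_{u\in L}$ uniformly from $[0,1]^L$.
The \emph{perturbed weight} of a pair $(u,v)\in L\times R$ is $(1-g(y_u))\,w_{uv}$.
Go through the pairs from the largest perturbed weight to the smallest,\footnote{Ties follow an arbitrary order of the pairs fixed in advance, as in~\cite{TWZ23}. We use this only to ensure that $y_u$ does not affect the relative order of the pairs that avoid $u$.} and probe each pair whose vertices are both unmatched.

\medskip

Pairs outside $E$ have no effect.
A run therefore \emph{scans} the edges in order, and \emph{accepts} an edge exactly when both of its endpoints are unmatched.
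For $u\in L$, the \emph{run on $G-u$} scans the same list but rejects every edge at $u$.
We write $M(\vec y)$ for the output on $G$, and $M^*$ for a matching of maximum weight.

\paragraph{Gain Sharing.}
An accepted edge $(u,v)$ splits its weight into the gains
\[
\alpha_u=g(y_u)\,w_{uv}
\qquad\text{and}\qquad
\alpha_v=(1-g(y_u))\,w_{uv}.
\]
Unmatched vertices gain $0$.
The gains are non-negative and add up to the weight of the matching.
Note that a matched vertex of $R$ gains exactly the perturbed weight of its edge.

\medskip

The first lemma holds for any order of the edges.

\begin{lemma}[Sorting]\label{lemma:sorting}
Let $u\in L$.
At every point of the scan, each vertex of $R$ that is matched in the run on $G-u$ is also matched in the run on $G$.
\end{lemma}
\begin{proof}
Give each vertex a bit.
For $a\in L$, let $z_a=1$ mean that $a$ is \emph{unmatched}; for $b\in R$, let $z_b=1$ mean that $b$ is \emph{matched}.
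Scanning an edge $(a,b)$ turns $(z_a,z_b)=(1,0)$ into $(0,1)$, and otherwise changes nothing.
That is, it sorts the two bits:
\[
(z_a,z_b)\ \longleftarrow\ \bigl(\min\{z_a,z_b\},\ \max\{z_a,z_b\}\bigr).
\]
The run on $G-u$ performs the same updates, but starts with $z_u=0$ instead of $z_u=1$, as if $u$ were already matched.
Since $\min$ and $\max$ are non-decreasing, its bits never exceed those of the run on $G$.
\end{proof}

Now fix an edge $(u,v)\in E$ and all ranks except $y_u$.
Let $p\ge 0$ be the gain of $v$ in the run on $G-u$.
This number does not depend on $y_u$.

\begin{lemma}[Gains]\label{lemma:gains}
For every $y_u$ we have $\alpha_v\ge p$.
If $(1-g(y_u))\,w_{uv}>p$, then also $\alpha_u\ge g(y_u)\,w_{uv}$.
\end{lemma}
\begin{proof}
Perturbed weights do not increase along the scan, so Lemma~\ref{lemma:sorting} gives $\alpha_v\ge p$.

Assume $(1-g(y_u))\,w_{uv}>p$.
If $u$ is still unmatched when the scan reaches $(u,v)$, then the runs on $G$ and $G-u$ have so far accepted the same edges.
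All of these have perturbed weight above $p$, so by the definition of $p$ none contains $v$, and $(u,v)$ is accepted.
In any case, then, $u$ is matched by an edge scanned no later than $(u,v)$.
The edges at $u$ share the positive factor $1-g(y_u)$, so this edge has weight at least $w_{uv}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $w_{uv}>0$, and substitute $t=(1-g(y_u))\,w_{uv}$.
As $y_u$ goes from $0$ to $1$, the variable $t$ falls from $(1-1/e)\,w_{uv}$ to $0$, with $dt=-g(y_u)\,w_{uv}\,dy_u$.
Hence Lemma~\ref{lemma:gains} gives
\[
\expect{y_u}{\alpha_u+\alpha_v}
\ \ge\ \int_0^{(1-1/e)\,w_{uv}}\mathbf 1[t>p]\,dt\;+\;p
\ \ge\ \Bigl(1-\frac1e\Bigr)\,w_{uv}.
\]
The resulting bound is trivial when $w_{uv}=0$.
Average it over the other ranks and sum over the edges of $M^*$.
These edges are disjoint and the gains are non-negative, so
\[
\expect{\vec y}{\sum_{(u,v)\in M(\vec y)}w_{uv}}
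\ \ge\ \sum_{(u,v)\in M^*}\expect{\vec y}{\alpha_u+\alpha_v}
\ \ge\ \Bigl(1-\frac1e\Bigr)\sum_{(u,v)\in M^*}w_{uv}.
\qedhere
\]
\end{proof}

\end{document}
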